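\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pd}{\partial}

\begin{document}

\title{St\"ackel type integrable classical systems in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classical systems with a scalar and a vector potential that have $n$ commuting second order integrals with leading terms of St\"ackel type. The dimension $n$ and the St\"ackel matrix are arbitrary. We prove that a weak form of separation of variables survives the magnetic field. For $n\geq3$, either the separation relations split into independent groups, or some coordinate can be gauged out of all relations but its own. There are exactly two exceptional families, both explicit and three-dimensional. Hence every such system is assembled from these two families and from systems with two degrees of freedom, by steps that require solving only a linear equation. In $\mathbb{E}_3$, for each of the ten non-Cartesian separable coordinate systems, one coordinate is cyclic or splits off.
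\end{abstract}

\section{Introduction}

The classification of integrable and superintegrable Hamiltonian systems is a long-term program, reviewed in \cite{MPW}. A system with $n$ degrees of freedom is integrable if it has $n$ independent integrals of motion in involution. Suppose that these are quadratic in the momenta and that their leading terms are independent and simultaneously diagonalizable. Then the leading terms come from St\"ackel's construction (see \cite{AM}). Without a magnetic field the Hamilton--Jacobi equation separates, and all potentials are known.

With a vector potential this fails already in the plane \cite{DGRW,MW}, since separation then requires first order integrals \cite{BCR}. Many two-dimensional solutions have been found \cite{FF,MS,Yehia}, and their complete description is listed as an open problem in \cite{BMMT}. In $\mathbb{E}_3$ the separable coordinate systems have been treated one at a time: Cartesian \cite{Zhalij}, spherical \cite{MSW}, cylindrical \cite{FSW}, rotational \cite{BS}, and ellipsoidal, paraboloidal and conical \cite{HMS}. The standard elliptic and parabolic cylindrical cases were left open in \cite{HKMS,KMS}. On curved spaces, Marikhin \cite{Mar} classified the case $n=3$ for a St\"ackel matrix of Vandermonde form, with the same function in all three relations. He regarded $n=4$ as out of reach even for that matrix.

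Here we treat all St\"ackel matrices in all dimensions at once, and show that the problem reduces to two degrees of freedom. The two exceptional families that we meet were found by Zhalij \cite{Zhalij} and Marikhin \cite{Mar}. The new result is that there are no others, for any St\"ackel metric and any $n\geq 3$. We take the two-dimensional problem as an input and do not solve it.

\section{Formulation of the problem}

Consider
\[
H=\tfrac12\sum g^{ij}(p_i+A_i)(p_j+A_j)+W
\]
with commuting integrals $X=(X_1=H,X_2,\dots,X_n)$ of degree at most two in the momenta. The system is of \emph{St\"ackel type} if there are coordinates $x_i$ and linearly independent vectors $S_i(x_i)$ such that $S_i\cdot X$ has leading term $p_i^2$. The level set $X=h$ is then given by the relations
\begin{equation}\label{rel}
\Phi_i=p_i^2+\sum_j a_{ij}(x)p_j+u_i(x)-S_i(x_i)\cdot h=0,\qquad i=1,\dots,n .
\end{equation}

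It is convenient to allow extra parameters, $h\in\mathbb{R}^N$ with $N\geq n$, still with independent $S_1,\dots,S_n$. We call (\ref{rel}) a \emph{family} if all brackets $\{\Phi_i,\Phi_j\}$ vanish on the set $\Phi=0$. Solving a family for $n$ of the parameters gives commuting integrals. Any combination of them with nondegenerate leading term can serve as $H$.

We identify families related by a gauge transformation $p\to p+\mathrm{d}\chi$, an invertible affine change of $h$, or changes $x_i\to\tilde x_i(x_i)$ with the corresponding rescaling of $\Phi_i$. All functions are real analytic and we work near a generic point. Thus $f\neq0$ means that $f$ does not vanish identically.

A family \emph{splits} if the indices fall into two nonempty groups such that each relation contains only the coordinates and momenta of its own group. This is a form of block separation \cite{CR,RTT}. A coordinate $x_k$ is \emph{passive} if, after these transformations, it occurs in no $\Phi_j$ with $j\neq k$. It is \emph{cyclic} if it does not occur in $\Phi_k$ either. A family is \emph{primitive} if it does not split and has no passive coordinate. In St\"ackel's classical case every coordinate is passive.

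\begin{theorem}\label{main}
A primitive family with $n\geq3$ has $n=3$ and is one of the following, where $\{i,j,k\}=\{1,2,3\}$.

\smallskip\noindent
{\rm(A)} The $\kappa_i$ are nonzero constants, the nonzero functions $a_{ij}(x_i)$ satisfy $a_{ik}'=\kappa_ka_{ij}$, and
\begin{equation}\label{A}
p_i^2+a_{ij}p_j+a_{ik}p_k-\frac{\kappa_i}{4\kappa_k}a_{ik}^2-\frac{\kappa_j}{2\kappa_k}a_{ik}a_{jk}-\frac{\kappa_k}{2\kappa_j}a_{ij}a_{kj}=h_i .
\end{equation}
{\rm(B)} The polynomial $g\neq0$ has degree at most two, $g_i=g(s_i)$, $\delta\neq0$ is a constant, and
\begin{equation}\label{B}
g_i^2p_i^2+\sum_{l\neq i}\left[\frac{\delta g_ig_l\,p_l}{s_l-s_i}+\frac{\delta^2}{4}\left(\frac{2g_ig_i'}{s_i-s_l}-\frac{3g_i^2}{(s_i-s_l)^2}\right)\right]=h_0+h_1s_i+h_2s_i^2 .
\end{equation}
Conversely, (\ref{A}) and (\ref{B}) are families. All members of {\rm(B)} and the generic members of {\rm(A)} are primitive.
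\end{theorem}

Interchanging $j$ and $k$ in (\ref{A}) only shifts $h_i$. For the spaces of main physical interest we can say more.

\begin{theorem}\label{flat}
Let the leading terms correspond to orthogonal separable coordinates on $\mathbb{E}_n$ or on the sphere $\mathbb{S}^n$. Every coordinate other than a Cartesian coordinate or an azimuthal angle belongs to a group of at most two coordinates with the following properties. The variables of the group occur in no other relation. The relations of the group contain, besides their own variables, only momenta of cyclic coordinates.

In particular, for each non-Cartesian separable coordinate system in $\mathbb{E}_3$, one coordinate is cyclic or splits off from the other two.
\end{theorem}

\section{Determining equations}

We use $\{f,g\}=\sum(f_{p_k}g_{x_k}-f_{x_k}g_{p_k})$. For fixed $x$, the functions $1$, $p_k$, $h_a$ and $p_kp_l$ ($k\neq l$) are linearly independent on the set $\Phi=0$. So we eliminate the squares $p_k^2$ from $\{\Phi_i,\Phi_j\}$ and set all remaining coefficients to zero.

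The mixed products give $\pd_ia_{jk}=0$ for distinct $i,j,k$, and $\pd_ia_{jj}=\pd_ja_{ii}$. After a gauge transformation we therefore have
\[
a_{ii}=0,\qquad a_{ij}=a_{ij}(x_i,x_j),
\]
as in the Vandermonde case \cite{MS,Mar}. The involution condition becomes the identity
\begin{equation}\label{inv}
\{\Phi_i,\Phi_j\}=2(\pd_ia_{ji})\Phi_i-2(\pd_ja_{ij})\Phi_j .
\end{equation}
Put $L_{ij}q=a_{ij}\pd_jq+2q\,\pd_ja_{ij}$ and $[f,g]_k=f\pd_kg-g\pd_kf$. The coefficients of $h$, $p_i$, $p_k$ and $1$ in (\ref{inv}) give, for distinct $i,j,k$,
\begin{gather}
L_{ij}S_j=L_{ji}S_i,\tag{S}\\
2\pd_iu_j=-L_{ij}a_{ji},\tag{U}\\
[a_{ik},a_{jk}]_k+L_{ij}a_{jk}=L_{ji}a_{ik},\tag{E}\\
R_{ij}:=L_{ij}u_j-L_{ji}u_i+\sum_{k\neq i,j}(a_{ik}\pd_ku_j-a_{jk}\pd_ku_i)=0.\tag{R}
\end{gather}
We refer to (E) as $\mathrm{E}(i,j;k)$. It has the form of Dub\'edat's commutation relations \cite{Dub}. Under changes of the individual coordinates, $S_i$ is a quadratic differential in $x_i$, while $a_{ij}$ is a quadratic differential in $x_i$ and a vector field in $x_j$. The operator $L_{ij}$ is the Lie derivative along this field.

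If (S), (U) and (E) hold, then (\ref{inv}) holds up to the remainder $R_{ij}(x)$. On $\Phi=0$, the coefficient of $p_k$ in the Jacobi identity for $\Phi_i,\Phi_j,\Phi_k$ then gives
\begin{equation}\label{jac}
\pd_kR_{ij}=0,\qquad k\neq i,j .
\end{equation}

We draw an \emph{edge} $i\to j$ if $a_{ij}\neq0$, and call it two-sided if also $j\to i$. By (U), the family splits if this graph is disconnected.

\section{Partial solution of the determining equations}

\subsection{Pairs of coordinates}

We call the index $i$ a \emph{point}, a \emph{line} or \emph{curved} if the values of $S_i$ span a space of dimension $1$, $2$ or at least $3$. The terminology is projective. For a point we choose $x_i$ so that $S_i$ is constant. If $e$ lies on a line $j$, we can choose $x_j$ so that
\[
S_j=e_j+\sigma_j(x_j)e,\qquad e_j=\text{const},\quad\sigma_j'\neq0 .
\]
We say that $x_j$ is \emph{adapted} to $e$, and write $\lambda_j=\sigma_j''/\sigma_j'$. For another point $e_j+\sigma_0e$ of the line, the adapted coordinate field is $|\sigma_j-\sigma_0|^{-1/2}\pd_j$. Since the $S_i$ are independent, an $r$-dimensional space contains the values of at most $r$ of them.

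\begin{lemma}\label{pairs}
If $j\to i$ is one-sided, then $i$ is a point and $a_{ji}=a_{ji}(x_j)$. A two-sided edge is of one of the following types.
\begin{itemize}
\item[{\rm PP}] Two points: $a_{ij}=a_{ij}(x_i)$, $a_{ji}=a_{ji}(x_j)$.
\item[{\rm PL}] A point $S_i=e$ on a line $j$, with $x_j$ adapted to $e$: $a_{ij}=Q'(x_i)$, $a_{ji}=\sigma_j'\bigl(\frac12Q(x_i)+\rho(x_j)\bigr)$.
\item[{\rm LX}] Two lines crossing at $e$, in adapted coordinates: $a_{ij}=c_{ij}\sigma_i'$, with constant $c_{ij}=c_{ji}$.
\item[{\rm LL}] Two coinciding lines.
\item[{\rm CC}] Two curved indices on one conic: $S_i=\epsilon_i(1,s_i,s_i^2)$ with $\epsilon_i=\pm1$, likewise for $j$, and $a_{ij}=c_{ij}\epsilon_is_i'/(s_j-s_i)$ with constant $c_{ij}=c_{ji}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a_{ij}=0$, then (S) reads $\pd_i(a_{ji}^2S_i)=0$, which is the first claim.

Let the edge be two-sided and put $T_i=\mathrm{span}(S_i,S_i')$. If a fixed vector $e$ lies in $T_j$ for all $x_j$, then $S_j$ has constant direction modulo $e$, so $j$ is not curved. If $i$ is a point and $j$ is not, (S) puts $S_i$ in every $T_j$. So $j$ is a line through $S_i$. The formulas for PP, PL and LX are the components of (S).

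Suppose that neither index is a point. By (S), $T_i\cap T_j\neq0$. Also, for fixed $x_j$, the vector $S_i$ has constant direction modulo $T_j$, and vice versa. So all values of $S_i$ and $S_j$ lie in one space of dimension at most $3$. Two lines give LL or LX.

Now let $j$ be curved, and put $N_i=S_i\times S_i'$. Both $S_i\cdot N_j$ and $S_j\cdot N_i$ are nonzero. Pairing (S) with $N_j$, $N_i$ and $S_i\times S_j$ gives
\[
a_{ji}^2\,S_i\cdot N_j=\varphi_j(x_j),\qquad a_{ij}^2\,S_j\cdot N_i=\varphi_i(x_i),\qquad a_{ji}\,S_j\cdot N_i=-a_{ij}\,S_i\cdot N_j .
\]
Hence $S_j\cdot\tilde N_i=S_i\cdot\tilde N_j$, where $\tilde N_i=\varphi_i^{-1/3}N_i$. The values of $S_j$ span the space, so $\tilde N_i=MS_i$ with a constant matrix $M$. If $i$ were a line, $M$ would annihilate a vector $e\neq0$ on it. Then $e\cdot N_j=0$ for all $x_j$, which is impossible. So $i$ is curved and $\tilde N_j=M^TS_j$.

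From $S_i\cdot MS_i=S_i'\cdot MS_i=0$ we see that $M-M^T$ annihilates every $S_i\wedge S_i'$. These bivectors and the vectors $N_i$ span, so $M$ is symmetric and nondegenerate. Both curves lie on the conic $S\cdot MS=0$. In the stated parametrization, the first displayed equation gives $a_{ji}=\tilde\varphi(x_j)/(s_i-s_j)$, and (S) then gives CC.
\end{proof}

\subsection{Passive and cyclic coordinates}

The coordinate $x_k$ is passive if and only if, after a change of $x_k$,
\begin{equation}\label{pass}
\pd_ka_{jk}=0,\qquad L_{kj}a_{jk}=\mu(x_k)\,a_{jk}\qquad\text{for all }j\neq k,
\end{equation}
with $\mu$ independent of $j$. Indeed, by (U), the shift $p_k\to p_k+\frac12\int\mu$ then removes $x_k$ from every $\Phi_j$. Conversely, a gauge function that removes $x_k$ satisfies $\pd_j\pd_k\chi=0$, and (U) gives (\ref{pass}).

In this gauge, the $\Phi_j$ with $j\neq k$ form a family in $n-1$ coordinates, with $p_k$ as one more parameter. The last relation is $\Phi_k=p_k^2+Z$, where $Z$ is affine in $p$ and $h$, and its coefficients of $p_k$ and $h$ depend only on $x_k$. By (\ref{inv}),
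\begin{equation}\label{ext}
a_{jk}(x_j)\,\pd_kZ=\{Z,\Phi_j\}'+2\,\frac{\pd^2Z}{\pd x_j\pd p_j}\,\Phi_j,\qquad j\neq k,
\end{equation}
where the primed bracket omits the pair $x_k,p_k$. Conversely, every such solution $Z$ extends the smaller family, provided that the $S_i$ remain independent. Thus \emph{adjoining a passive coordinate is a linear problem}.

\begin{lemma}\label{source}
If no edge enters a set $J$ of indices from outside, then every edge leaving $J$ ends at a cyclic coordinate.
\end{lemma}

\begin{proof}
Let $j\in J$, $k\notin J$ and $j\to k$. This edge is one-sided, so $k$ is a point. Let $k\to l$, so that $l\notin J$. If $l$ were not a point, the edge would be PL and $a_{jl}=0$. Then $\mathrm{E}(j,l;k)$ would give $a_{jk}\pd_ka_{lk}=0$, which is false. So $l$ is a point, and no $a_{ik}$ depends on $x_k$. Now $\mathrm{E}(j,k;l)$ gives $a_{kl}'=0$. All this applies to the end of every edge leaving $J$.

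Suppose that $a_{kl}a_{lk}'\neq0$. Then $\mathrm{E}(j,l;k)$ gives $a_{jl}=0$, and by (U) the equation $R_{jl}=0$ becomes $\sum_{m\notin J}a_{jm}a_{ml}a_{lm}'=0$. If $m\neq k$ and $a_{jm}\neq0$, then $\mathrm{E}(k,l;m)$ gives $a_{lm}'=0$. Only the nonzero term $m=k$ remains, a contradiction.

So $L_{kl}a_{lk}=L_{lk}a_{kl}=0$ for all $l$. By (U), no $u_l$ with $l\neq k$ depends on $x_k$, and $u_k=u_k(x_k)$. Finally, $R_{jk}=a_{jk}u_k'=0$.
\end{proof}

A cyclic coordinate is passive. Hence \emph{in a primitive family every nonempty proper set of indices is entered by an edge}. We now prove Theorem \ref{main} in three cases.

\section{Solutions for Case 1: some index is curved}\label{curved}

Only CC edges enter a curved index, and a conic carries at most three indices. So a primitive family with $n\geq3$ consists of three indices on one conic. If $i$ and $k$ are both joined to $j$, then $[a_{ij},a_{kj}]_j\neq0$. By $\mathrm{E}(i,k;j)$ they are joined to each other. Thus all $c_{ij}$ are nonzero.

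Define functions $g_k$ by $s_k'=c_{ij}g_k(s_k)$. After division by a common factor, $\mathrm{E}(i,j;k)$ reads
\[
\frac{g_k}{(s_k-s_i)^2(s_k-s_j)^2}+\frac{\pd}{\pd s_i}\frac{g_i}{(s_i-s_j)^2(s_i-s_k)}+\frac{\pd}{\pd s_j}\frac{g_j}{(s_j-s_i)^2(s_j-s_k)}=0 .
\]
This says that $g_k$ is the cubic Hermite interpolant of $g_i,g_i'$ at $s_i$ and of $g_j,g_j'$ at $s_j$. Equivalently,
\begin{equation}\label{cubic}
s_k'=c_{ij}\,g(s_k)\quad\text{with one polynomial }g,\quad\deg g\leq3 .
\end{equation}
If $\deg g=3$, choose a real root $r$ and use $1/(s-r)$ as the parameter on the conic. This replaces $g$ by a multiple of $s^3g(r+1/s)$. So we may assume $\deg g\leq2$.

In the coordinates $s_i$, after rescaling $h$, the relations are
\[
\gamma_ig_i^2p_i^2+\sum_{j\neq i}\frac{g_ig_j\,p_j}{s_j-s_i}+U_i=h_0+h_1s_i+h_2s_i^2
\]
with nonzero constants $\gamma_i$. Put $G=g^2$ and $G_j=G(s_j)$. Equation (U) gives
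\[
U_j=\varphi_j(s_j)+\sum_{i\neq j}\frac1{4\gamma_i}\left(\frac{G_j'}{s_j-s_i}-\frac{3G_j}{(s_j-s_i)^2}\right).
\]
The terms of $R_{ij}$ that contain $s_k$ are rational and tend to zero as $s_k\to\infty$. By (\ref{jac}) their sum is zero. With $s=s_j-s_i$, the remaining terms give
\[
s(\varphi_i'+\varphi_j')-2(\varphi_j-\varphi_i)+\frac1{2\gamma_i}\left(\frac{G_j''}2-\frac{3G_j'}s+\frac{6G_j}{s^2}\right)-\frac1{2\gamma_j}\left(\frac{G_i''}2+\frac{3G_i'}s+\frac{6G_i}{s^2}\right)=0 .
\]
The two large brackets are equal, because $\deg G\leq4$. The operator $\pd_{s_i}^2\pd_{s_j}^2$ annihilates the terms with $\varphi$, but not the pole at $s=0$. Hence $\gamma_i=\gamma_j$. Then $\varphi_1=\varphi_2=\varphi_3$ is a quadratic polynomial, which we absorb into $h$.

This is (\ref{B}) with $\delta=1/\gamma_1$, the symmetric case of \cite{Mar}. The same calculation proves the converse. No coordinate is passive, since the first condition in (\ref{pass}) cannot hold.

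\section{Solutions for Case 2: $a_{ij}=a_{ij}(x_i)$ for all $i,j$}\label{cart}

Here we make no assumption on the $S_i$. Equation (E) becomes
\begin{equation}\label{Ec}
a_{ij}a_{jk}'=a_{ji}a_{ik}' .
\end{equation}
Since no coordinate is passive, for each $k$ there is a $j$ with $a_{kj}a_{jk}'\neq0$. Separating the variables in (\ref{Ec}), we find for distinct $i,j,k$ that
\begin{equation}\label{flag}
a_{jk}'\neq0,\ a_{ij}\neq0\quad\Longrightarrow\quad a_{jk}'=\kappa a_{ji},\ \ a_{ik}'=\kappa a_{ij},\ \ \kappa=\text{const}\neq0 .
\end{equation}

We claim that in this situation $a_{ji}'\neq0$. Suppose that $a_{ji}$ is constant. Then $a_{jk}a_{ki}'=a_{kj}a_{ji}'$ gives $a_{ki}'=0$. Choose $l$ with $a_{il}a_{li}'\neq0$, so that $l\neq j,k$. From $a_{jl}a_{li}'=a_{lj}a_{ji}'$ we get $a_{jl}=0$, and then $a_{lj}=0$ by (\ref{flag}). From $a_{li}a_{ij}'=a_{il}a_{lj}'$ we conclude that $a_{ij}$ is constant. Hence $a_{ik}'$ is a nonzero constant, and so is $a_{il}$ by (\ref{flag}). The pair $(l,i)$ now satisfies the same assumptions as $(i,j)$. Therefore $a_{li}$ is constant, a contradiction.

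The claim also applies with $i$ and $j$ interchanged. Thus
\begin{equation}\label{grow}
a_{jk}'\neq0,\ a_{ij}\neq0\quad\Longrightarrow\quad a_{ik}',\ a_{ij}',\ a_{ji}'\neq0 .
\end{equation}

Take $j,k$ with $a_{kj}a_{jk}'\neq0$. If the only edge entering $j$ comes from $k$, then $a_{kj}'\neq0$, and an edge from a third index enters $k$. So, after interchanging $j$ and $k$ if necessary, there is an edge $i\to j$ with $i\neq k$. Two applications of (\ref{grow}) show that all six coefficients among $i,j,k$ are nonconstant. By (\ref{grow}) again, an index with an edge into a set with this property can be added to the set. Hence all $a_{ij}$ are nonconstant.

\medskip\noindent\textbf{Subcase $n\geq4$.} By (\ref{flag}), both $a_{ij}$ and $a_{il}$ are proportional to $a_{ik}'$ for a fourth index $k$. Hence $a_{ij}=c_{ij}\mathrm{e}^{\omega_ix_i}$ with $\omega_i\neq0$. Put $d_{ij}=\omega_jc_{ij}$. Then (\ref{Ec}) reads $d_{ij}/d_{ik}=d_{ji}/d_{jk}$. Dividing this by the same relation with $l$ in place of $k$, we see that $d_{il}/d_{ik}$ does not depend on $i$. So
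\[
\frac{d_{ij}}{d_{ik}}=\frac{d_{ji}}{d_{jk}}=\frac{d_{li}}{d_{lk}}=\frac{d_{il}}{d_{ik}} .
\]
Thus $a_{ij}a_{ji}'/a_{ji}=d_{ij}\mathrm{e}^{\omega_ix_i}$ does not depend on $j$, and $x_i$ is passive. This subcase does not occur.

\medskip\noindent\textbf{Subcase $n=3$.} Now (\ref{Ec}) is equivalent to $a_{ik}'=\kappa_ka_{ij}$. By (U), $u_i$ is the momentum-free part of the left side of (\ref{A}) plus a function $q_i(x_i)$. Substitution gives
\[
R_{ij}=a_{ij}q_j'-a_{ji}q_i' .
\]
By (S), each component of $S_i$ satisfies the same equation as $q_i$. Its solutions obey $q_i'=m_ka_{ij}=m_ja_{ik}$ with constants $m_1,m_2,m_3$.

If one of these constants is nonzero, all are. Then $a_{kj}a_{jk}'/a_{jk}=\kappa_km_ia_{kj}/m_k$ is symmetric in $i$ and $j$, so $x_k$ is passive. Hence $q_i$ and $S_i$ are constant. We obtain (\ref{A}), which is a real form of Case 6.4 of \cite{Zhalij}, together with the converse. By (\ref{pass}), the family is primitive whenever $a_{ij}$ and $a_{ik}$ are linearly independent for each $i$.

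\section{Solutions for Case 3: all indices are points or lines}

We show that this case reduces to Case 2.

\subsection{Relations between three indices}\label{three}

This subsection does not use primitivity.

\medskip\noindent\textbf{(a)} \emph{A line cannot have LX edges at two different points.} Suppose that $i$ and $k$ cross $j$ at different points. Write $a_{ij}=\alpha_{ij}(x_i)v_{ij}(x_j)$, and similarly for the other LX edges. The fields $v_{ij}$ and $v_{kj}$ are not proportional. By $\mathrm{E}(i,k;j)$, the lines $i$ and $k$ are joined, necessarily by an LX edge at a third point, and
\[
\alpha_{ij}\alpha_{kj}[v_{ij},v_{kj}]_j=\alpha_{ki}\,f(x_i)\,v_{ij}-\alpha_{ik}\,\tilde f(x_k)\,v_{kj}
\]
for some functions $f,\tilde f$. So the commutator is a nonzero constant combination of the two fields. By symmetry we may assume that the coefficient of $v_{kj}$ is nonzero. Then $\alpha_{ij}$ is proportional to $\alpha_{ik}$. But in the coordinate adapted to the crossing of $i$ and $j$, (S) shows that these are multiples of $\sigma_i'$ and $\sigma_i'|\sigma_i-\sigma_0|^{-3/2}$. This is a contradiction.

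\medskip\noindent\textbf{(b)} Let three lines pass through $e$, with $a_{jl}=c_{jl}\sigma_j'$ and symmetric constants $c_{jl}$, possibly zero. Then $\mathrm{E}(j,l;m)$ reads
\begin{equation}\label{star}
c_{jl}(c_{lm}\lambda_l-c_{jm}\lambda_j)=0 .
\end{equation}

\noindent\textbf{(c)} Let $\{1,2\}$ be an LL pair. An index $k$ with an edge into it is a line crossing it at some point $e$. In adapted coordinates, $S_j=\eta_je_0+\sigma_je$ with constants $\eta_j\neq0$, and $a_{kj}=c_j\sigma_k'$, $a_{jk}=c_j\sigma_j'$ for $j=1,2$. Equations (S), $\mathrm{E}(k,1;2)$ and $\mathrm{E}(k,2;1)$ give
\begin{equation}\label{LL}
\begin{gathered}
\eta_2\pd_2a_{12}=\eta_1\pd_1a_{21},\\
(c_1\pd_1+c_2\pd_2)a_{12}=c_1c_2\lambda_k\sigma_1',\qquad(c_1\pd_1+c_2\pd_2)a_{21}=c_1c_2\lambda_k\sigma_2' .
\end{gathered}
\end{equation}
We call the pair \emph{flat at $e$} if $\pd_2a_{12}=0$. In that case (S) gives the same formulas as for an LX edge. A pair is flat at no more than one point. If $c_1c_2=0$, the pair is flat at $e$. If $c_1c_2\neq0$, then $\lambda_k$ is constant.

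\medskip\noindent\textbf{(d)} Let $\{1,2\}$ be a PL pair with point $1$ and $a_{12}=Q'$. Let $k$ have an LX edge with $2$ at a point other than $S_1$. Then $a_{1k}=0$, $a_{k1}=a_{k1}(x_k)$ and $a_{k2}=c\sigma_k'v(x_2)$ with $v'\neq0$. Equation $\mathrm{E}(k,1;2)$ reads $a_{k1}Q''=c\sigma_k'v'Q'$. So $v'$ and $Q''/Q'$ are nonzero constants, and
\begin{equation}\label{PLX}
(a_{k1},a_{k2})=c\sigma_k'\,(v'Q'/Q'',\,v).
\end{equation}
Dividing $\mathrm{E}(k,2;1)$ by $\sigma_k'$ now shows that $\lambda_k$ is constant.

\subsection{Two consequences of primitivity}

For the rest of this section the family is primitive and $n\geq3$.

\begin{lemma}\label{chain}
Let $\Sigma$ be a set of lines through $e$, in adapted coordinates. Assume that $\pd_ka_{ik}=0$ for all $k\in\Sigma$ and all $i$, and that $a_{kl}=c_{kl}\sigma_k'$ with symmetric $c_{kl}$ for $k,l\in\Sigma$. Let $\Sigma_1$ consist of the members that receive an edge from outside $\Sigma$. Then no edge joins $\Sigma_1$ to $\Sigma_0=\Sigma\setminus\Sigma_1$.
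\end{lemma}

\begin{proof}
Let $k\in\Sigma_1$, $l\in\Sigma_0$ and $c_{kl}\neq0$, and let $i\to k$ with $i\notin\Sigma$. Since $a_{il}=0$, equation $\mathrm{E}(i,k;l)$ gives $\lambda_k=0$. As $l$ is not passive, there is an $l'\in\Sigma$ with $c_{ll'}\lambda_{l'}\neq0$. By what we have just shown, $l'\in\Sigma_0$. Likewise there is an $l''$ with $c_{l'l''}\lambda_{l''}\neq0$.

Equation (\ref{star}) for $(k,l';l)$ gives $c_{kl'}=0$. For $(k,l;l')$ it then gives $\lambda_l=0$. The same two steps for $l,l',l''$ give $\lambda_{l'}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $J=\{1,2\}$ be a PL or LL pair. The following situation is impossible. Every index $k\notin J$ with an edge into $J$ has an LX edge with a member of $J$ at one and the same point $e$, and
\[
(a_{k1},a_{k2})=c_k\sigma_k'\,(v_1,v_2)
\]
with constants $c_k$ and fixed nonzero functions $v_1(x_1)$, $v_2(x_2)$.
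\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $n=3$.} Let $\Sigma$ be the set of lines outside $J$ that have an LX edge at $e$. Such a line carries no second index from outside $J$. Otherwise two pairs of the $S_i$ would span planes that share $e$. Together with (a), this shows that all edges entering $\Sigma$ come from $J$, and that Lemma \ref{chain} applies. Here $\Sigma_1$ is the nonempty set of indices with an edge into $J$.

Choose coordinates $x=x_1$, $y=x_2$ in which $v_1=v_2=1$. For $j\in J$ and $k\in\Sigma_1$, (S) gives $S_j'=\beta_j(x_j)e$ and $a_{jk}=c_k\beta_j$. We may assume that $2$ is a line, so $\beta_2\neq0$.

Suppose that $\Sigma_1$ has two members $k,l$. Then $\mathrm{E}(j,k;l)$ gives $c_l\beta_j'=c_{kl}\lambda_k\beta_j$. So $\beta_j'=\mu\beta_j$ with one constant $\mu$, and $c_{kl}\lambda_k=\mu c_l$ for all distinct $k,l\in\Sigma_1$. It follows that $L_{ki}a_{ik}=\mu c_k\sigma_k'a_{ik}$ for all $i$, and $k$ is passive. Therefore $\Sigma_1$ has one member, say $3$. No edge enters $\{1,2,3\}$, so $n=3$. We normalize $c_3=1$. Since $x_3$ is not passive, there is no constant $\mu$ with $\beta_j'=\mu\beta_j$ for both $j$.

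\smallskip
\emph{Step 2: the remaining equations.} Put $\alpha=\sigma_3'$, $V=\pd_x+\pd_y$, $t=x-y$ and $r=(x+y)/2$. Let $b_j$ be primitives of $\beta_j$. Equations $\mathrm{E}(3,1;2)$ and $\mathrm{E}(3,2;1)$ show that $\lambda=\alpha'/\alpha$ is constant and that
\[
a_{12}=\lambda b_1+\psi_1(t),\qquad a_{21}=\lambda b_2+\psi_2(t).
\]
Equation $\mathrm{E}(1,2;3)$ is now equivalent to $(\pd_x-\pd_y)(a_{12}\beta_2+a_{21}\beta_1)=0$. Together with the $e$-component of (S), this gives
\begin{align}
a_{12}\beta_2+a_{21}\beta_1&=F(r),\label{e1}\\
a_{12}\beta_2-a_{21}\beta_1&=2\psi_1'(b_2+\nu_2)+2\psi_2'(b_1+\nu_1)\label{e2}
\end{align}
for some function $F$ and constants $\nu_j$. If $\beta_1=0$, apply $\pd_x^2-\pd_y^2$ to the logarithm of (\ref{e1}). This gives $\beta_2'=\mu\beta_2$, which is excluded. Hence $\beta_1\beta_2\neq0$ and
\[
\Omega=\beta_1\beta_2'-\beta_2\beta_1'\neq0 .
\]

By (U), $u_3=f(x_3)-\frac12\alpha'(b_1+b_2)$ and $u_j=u_j^0(x,y)-\frac12\sigma_3\beta_j'$. The equation $R_{13}=0$ becomes
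\[
Vu_1^0=\beta_1f'/\alpha+\tfrac12\sigma_3\beta_1''-\tfrac12\lambda^2\beta_1(b_1+b_2)-\tfrac12\lambda a_{12}\beta_2 ,
\]
and $R_{23}=0$ is analogous. Differentiating in $x_3$ gives $\beta_j''=\omega^2\beta_j$, with the same constant $\omega^2$ for both $j$.

If $\lambda=0$, the same equations give $u_j^0=C(b_j+\nu_j)+w_j(t)$ with a constant $C$. Then (U), (\ref{e2}) and $R_{12}=0$ yield
\begin{equation}\label{e3}
\begin{gathered}
2w_1'=\psi_2\psi_1'+2\psi_1\psi_2',\qquad 2w_2'=\psi_1\psi_2'+2\psi_2\psi_1',\\
\psi_1w_2'+2\psi_1'w_2+\psi_2w_1'+2\psi_2'w_1=-\tfrac12\alpha\,\Omega .
\end{gathered}
\end{equation}
We show that these equations are inconsistent. The functions $\psi_j$ will be rational in $t$ or in an exponential of $t$, so we may continue the identities to infinity.

\smallskip
\emph{Step 3: $\omega\neq0$.} Here $\omega$ may be imaginary. Take $b_j=m_j\mathrm{e}^{\omega x_j}+n_j\mathrm{e}^{-\omega x_j}$ and put $T=\mathrm{e}^{\omega t/2}$. Then
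\[
\Omega=2\omega^3(m_1n_2T^2-n_1m_2T^{-2}).
\]
Changing the sign of $\omega$ if necessary, we have $m_1n_2\neq0$. Since $b_1\beta_2+b_2\beta_1$ depends only on $r$, equation (\ref{e1}) says that
\[
m_2\psi_1T^{-1}+m_1\psi_2T\qquad\text{and}\qquad n_2\psi_1T+n_1\psi_2T^{-1}
\]
are constant. So the $\psi_j$ are rational in $T$ and are $O(1/T)$ as $T\to\infty$. The terms of (\ref{e2}) that do not depend on $r$ give
\[
-\lambda\Omega/\omega^2=2\nu_2\psi_1'+2\nu_1\psi_2' .
\]
Since $\Omega$ grows like $T^2$, we get $\lambda=0$. In (\ref{e3}) the $w_j$ are then bounded as $T\to\infty$. The left side of the last equation tends to zero while the right side grows, a contradiction.

\smallskip
\emph{Step 4: $\omega=0$.} The $\beta_j$ are linear and not both constant. Suppose first that both are nonconstant. After shifting $x$ and $y$, we have $b_j=m_jx_j^2/2$ and $\Omega=m_1m_2t$. Equation (\ref{e1}) gives
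\[
m_2\psi_1+m_1\psi_2=\tfrac14\lambda m_1m_2t^2+\text{const},\qquad m_2\psi_1-m_1\psi_2=\text{const}/t .
\]
At $r=0$, the terms in $t^3$ in (\ref{e2}) give $-\frac14\lambda=\frac18\lambda$, so $\lambda=0$. The $\psi_j$ are then bounded and $\psi_j'=O(t^{-2})$, so (\ref{e3}) fails as $t\to\infty$.

Otherwise, by the symmetry of the equations, we may take $b_1=m_1x^2/2$ and $b_2=m_2y$ with $m_1m_2\neq0$. Equation (\ref{e1}) gives
\[
\psi_2=c-\tfrac12\lambda m_2t,\qquad m_2\psi_1=c'-\tfrac12m_1ct+\tfrac38\lambda m_1m_2t^2 .
\]
At $r=0$, the terms in $t^2$ in (\ref{e2}) give $\lambda=-\frac78\lambda$, so $\lambda=0$. The terms in $t$ then give $-c=\frac12c$. Thus $a_{21}=0$, a contradiction.
\end{proof}

\subsection{Reduction to Case 2}

\noindent\textbf{Coinciding lines.} Let $\{1,2\}$ be an LL pair. By (c), a line with an edge into it at a point where it is not flat is joined to both members. By (a), all lines with an edge into the pair therefore cross it at one point $e$.

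Suppose that the pair is not flat at $e$, and that two of these lines have different ratios $c_1:c_2$. By (\ref{LL}), $\pd_2a_{12}$ and $\pd_1a_{21}$ are then nonzero constant multiples of $\sigma_1'$ and $\sigma_2'$. The first equation of (\ref{LL}) shows that $\sigma_1'$ and $\sigma_2'$ are constant. Now $\mathrm{E}(1,2;k)$ gives $c_1\sigma_1'/\eta_1=c_2\sigma_2'/\eta_2$, which fixes the ratio. So all the ratios agree, and this contradicts Lemma \ref{key}. Hence the pair is flat at $e$.

\medskip\noindent\textbf{A line with edges at two points.} By (a), the only remaining way for this to happen is the situation of (d). Every $k\neq1$ with $k\to2$ then satisfies (\ref{PLX}), with the same crossing point and the same $v$.

Suppose that $k\to1$, $k\neq2$ and $a_{k2}=0$. Then $\mathrm{E}(k,1;2)$ gives $L_{k1}Q'=0$. As $Q''\neq0$, the coefficient $a_{k1}$ depends on $x_1$. So $k$ is a line, and $a_{2k}=0$. By $\mathrm{E}(k,2;1)$, $a_{k1}$ is then a multiple of $Q+\text{const}$. This gives $(Q+\text{const})Q''+2Q'^2=0$, which is false for a nonconstant exponential $Q'$. So there is no such $k$, and Lemma \ref{key} gives a contradiction.

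We conclude that each line $j$ has a distinguished point such that, in the adapted coordinate, no $a_{ij}$ depends on $x_j$. A point without PL edges has the same property by Lemma \ref{pairs}.

\medskip\noindent\textbf{A point with PL edges.} Let $S_1=e$, and let $\Lambda$ be the set of lines joined to $1$ by PL edges. For $j\in\Lambda$ write $a_{1j}=Q_j'$ and $a_{j1}=\sigma_j'(\frac12Q_j+\rho_j)$. Apply Lemma \ref{chain} to the lines with distinguished point $e$. It shows that all edges entering $\Lambda$ come from $1$. For distinct $j,l\in\Lambda$, equation $\mathrm{E}(1,l;j)$ reads
\begin{equation}\label{Q}
c_{jl}\lambda_l=(\tfrac12Q_l+\rho_l)\,Q_j''/Q_l'+Q_j' .
\end{equation}
If $Q_j''=0$, then (\ref{pass}) holds for $x_j$ with $\mu=\sigma_j'Q_j'$. So $Q_j''\neq0$ for all $j\in\Lambda$. An edge $k\to1$ with $k\notin\Lambda$ would give $a_{k1}Q_j''=0$ by $\mathrm{E}(k,1;j)$. Hence $\Lambda\cup\{1\}$ contains all indices, and $|\Lambda|\geq2$.

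If $\rho_l'\neq0$, differentiating (\ref{Q}) in $x_l$ shows that $Q_j''/Q_l'$ is constant. Differentiating in $x_1$ then gives $\frac32Q_j''=0$. So $\rho_l$ is constant, and we absorb it into $Q_l$. Now $\ell_{jl}=c_{jl}\lambda_l$ is constant, and (\ref{Q}) integrates to
\begin{equation}\label{Q2}
Q_j'=\ell_{jl}+m_{jl}Q_l^{-2},\qquad m_{jl}\neq0 .
\end{equation}

Suppose that $Q_j$ and $Q_l$ are not proportional. Equation $\mathrm{E}(j,l;1)$ reads
\[
Q_jQ_l'-Q_lQ_j'=2\ell_{lj}Q_j-2\ell_{jl}Q_l .
\]
Hence $c_{jl}\neq0$, and by (\ref{Q2})
\[
Q_j(m_{lj}Q_j^{-2}-\ell_{lj})=Q_l(m_{jl}Q_l^{-2}-\ell_{jl}).
\]
If $\Lambda$ had a third member, (\ref{Q2}) for that member would give $Q_j^{-2}=a+b\tau$, where $\tau=Q_l^{-2}$ and $ab\neq0$. Squaring the last equation, we would obtain the polynomial identity
\[
\tau\bigl(m_{lj}(a+b\tau)-\ell_{lj}\bigr)^2=(a+b\tau)(m_{jl}\tau-\ell_{jl})^2 .
\]
At $\tau=0$ the left side vanishes to odd order and the right side to even order, which is impossible. So $\Lambda=\{j,l\}$. But then the pair $\{1,j\}$ contradicts Lemma \ref{key}.

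Thus all $Q_l$ are proportional, and a change of $x_1$ makes every $a_{l1}$ independent of $x_1$. We are now in Case 2. This completes the proof of Theorem \ref{main}.

\section{Euclidean spaces and spheres}

We use the classification of Kalnins and Miller \cite{KM}. Orthogonal separable coordinates on $\mathbb{E}_n$ and $\mathbb{S}^n$ are arranged in nodes. A node is a system of ellipsoidal or paraboloidal coordinates on a Euclidean factor, or of sphero-conical coordinates on a sphere. Further spheres may be attached at its poles. For a node with $m$ coordinates and $r$ attached spheres, the relations for free motion have the form
\[
f(s)p_s^2=P(s)+\sum_{a=1}^r\frac{h_a}{s-e_a} .
\]
Here $f$ has simple roots, and $P$ has degree $m-1$ and free coefficients. Up to a factor, $h_a$ is the leading coefficient of the polynomial $P$ of the attached sphere. No other parameters are shared between nodes.

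The indices of a node span a space of dimension $m+r$. So the points are the Cartesian coordinates and the azimuthal angles, and the lines have $(m,r)=(1,1)$ or $(2,0)$. We read off three facts.
\begin{enumerate}
\item Three indices on one conic belong to a node with $(m,r)=(3,0)$. There $s'^2$ is proportional to the nonconstant polynomial $f(s)$, so (\ref{cubic}) cannot hold.
\item A point lies on at most one line.
\item Let a line meet a point or a different line at $e$. In the adapted coordinate, up to affine changes, $\sigma$ is $x^{-2}$, $\sin^{-2}x$, $\cosh^{-2}x$, or an elliptic function with $\sigma'^2$ cubic in $\sigma$. In no case is $\lambda=\sigma''/\sigma'$ constant.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{flat}]
By Lemma \ref{source} and (U), it suffices to place each index that is not a point in a set of at most two indices that no edge enters. For a curved index this follows from fact 1, since (\ref{cubic}) was derived from (E) alone. For a line that receives no edge it is trivial. It remains to show that no edge enters a two-sided pair $\{1,2\}$ in which $2$ is a line. Suppose that an edge comes from $k$. In each case we contradict fact 3.

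\emph{The pair is PL.} By fact 2, $a_{k1}$ does not depend on $x_1$. If $k\to1$, then $\mathrm{E}(k,2;1)$ shows that $k$ is adjacent to $2$. So $k$ is a line or a point. If it is a line, then $\lambda_k$ is constant by (d) of Section \ref{three}. If it is a point, $\mathrm{E}(k,2;1)$ reads $\frac12a_{k1}\sigma_2'Q'=a_{2k}a_{k1}'$. Hence $Q'=c$ and $a_{2k}=c'\sigma_2'$ with nonzero constants $c,c'$. Then $\mathrm{E}(1,2;k)$ gives
\[
cc'\lambda_2=(\tfrac12Q+\rho)a_{1k}'+c\,a_{1k} .
\]
Differentiating in $x_1$, we get $(\frac12Q+\rho)a_{1k}''+\frac32c\,a_{1k}'=0$. So $\rho$ or $a_{1k}$ is constant, and in either case $\lambda_2$ is constant.

\emph{The pair is LL.} By (c), $\lambda_k$ is constant if $c_1c_2\neq0$. If, say, $c_2=0$, the pair is flat and $\mathrm{E}(1,2;k)$ gives $\lambda_1=0$.

\emph{The pair is LX}, say with $k\to2$. If $k$ forms a PL or LL pair with $2$, or an LL pair with $1$, then an edge enters that pair, and we are in a previous case. Otherwise the three lines pass through one point by (a), and (\ref{star}) shows that $\lambda_2$ is constant.

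Finally, every non-Cartesian separable system in $\mathbb{E}_3$ has an index that is not a point. This gives the last assertion.
\end{proof}

\section{Conclusions}

By Theorem \ref{main} and induction on $n$, every integrable system of St\"ackel type in a magnetic field is locally assembled from the following blocks:
\begin{enumerate}
\item primitive families with two coordinates, which include those of the planar systems of \cite{DGRW,MW};
\item the trigonometric--hyperbolic family (\ref{A});
\item the rational family (\ref{B}).
\end{enumerate}
Only two operations are needed. The first takes the union of families in different variables with common parameters $h$. The second adjoins a passive coordinate by solving the linear equation (\ref{ext}). A single separated coordinate is the simplest instance of the second operation. In particular, no primitive system exists in dimension four or higher.

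In $\mathbb{E}_3$, Theorem \ref{flat} leaves two possibilities for each of the ten non-Cartesian types:
\begin{enumerate}
\item One relation is $p_3^2+u_3(x_3)=S_3\cdot h$, with an arbitrary function $u_3$. The other two form a two-dimensional family.
\item The coordinate $x_3$ is cyclic, and $p_3$ is a parameter of a two-dimensional family.
\end{enumerate}
This explains the list in \cite{FSW}. In the systems found there with elliptic functions of $\phi$ and $Z$, the coordinate $r$ splits off. In the remaining ones, $Z$ splits off or one of $\phi$, $Z$ is cyclic. The theorem also reduces the standard elliptic and parabolic cylindrical cases \cite{HKMS,KMS} to planar problems. The family (\ref{B}) never occurs on $\mathbb{E}_n$ or $\mathbb{S}^n$.

Three questions are not treated here. The first is the explicit list of the two-dimensional blocks. The second concerns integrals whose leading terms cannot be diagonalized simultaneously \cite{MaS}. The third is the quantum version of Theorem \ref{main}.

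\end{document}
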